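\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Intermediate conjugator length in polycyclic groups]
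{Polycyclic groups with conjugator length\\ of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The growth function and the Dehn function of a polycyclic group are each
either polynomially bounded or exponential. We prove that there is no such
dichotomy for conjugator length: for every rational $\alpha\in(0,1)$ there is
a polycyclic group whose conjugator length function is equivalent to
$2^{n^\alpha}$. More generally, we realise $2^{\varphi(n)}$ for every
sufficiently regular and efficiently computable
$\varphi(n)=n^{\alpha+o(1)}$, where $\alpha\in(0,1)$ is real. To do so, we
associate to any finite system of Diophantine equations a nilpotent-by-cyclic
group whose conjugator length measures the growth of the almost-integral
solutions of the system. Any finitely many of these growth types occur in a
single quasi-isometry class of polycyclic groups.

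\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10,
20F16, 11U05

\noindent\emph{Key words and phrases:} polycyclic groups, conjugator length,
intermediate growth, Salem numbers, Pell's equation
\end{abstract}

\maketitle

\section{Introduction}

The conjugator length function does for the conjugacy problem what the Dehn
function does for the word problem: it records how large a certificate for a
positive answer may have to be. For a finitely generated group $\G$, one
defines $\CL_\G(n)$ to be the maximum, over conjugate elements
$\gamma,\gamma'$ of length at most $n$, of the length of a shortest $g$ with
$g^{-1}\gamma g=\gamma'$. Bridson and Riley realised polynomials of every
degree as conjugator length functions, using the model filiform groups
\cite{BRa} and a family of 2-step nilpotent groups \cite{BRb}. Much more is
now known if one places no algebraic restriction on the group. Gillis and
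Wagner \cite{GW} used $S$-machines to show that every Dehn function is
equivalent to the conjugator length function of a finitely presented group,
and the functions that occur for finitely generated groups have been
determined completely \cite{GMO,Van}.

Polycyclic groups are far more rigid, and their asymptotic invariants tend to
obey dichotomies. Their growth is polynomial or exponential \cite{Wolf}, and
their Dehn functions are polynomially bounded or exponential \cite{CT}.
Bridson, Riley and Sale ask which functions arise as their conjugator length
functions \cite[Open Problem~4.12]{BRS}. Conjugator length is polynomially
bounded in nilpotent groups \cite{MMNV}, where Der\'e and Vandermeersch
\cite{DV} have realised $n^\alpha$ for every rational $\alpha\ge2$. Sale
\cite{Sale} proved a linear upper bound for certain groups $\Z^d\rtimes\Z$
and an exponential one for certain groups $\Z^d\rtimes\Z^k$. To the best of
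our knowledge, no polycyclic group was known to lie strictly between the
polynomial and exponential regimes. In this article we shall see that many do.

\begin{theorem}\label{t:main}
For every rational number $\alpha\in(0,1)$ there is a torsion-free polycyclic
group $\G$ with $\CL_\G(n)\simeq 2^{n^\alpha}$.
\end{theorem}

The method is not confined to these functions. All logarithms are to base $2$.
Call a non-decreasing function $\varphi:\N\to[1,\infty)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\log\varphi(n)/\log n$ converges to some $\alpha\in(0,1)$;
\item[(A2)] there is $K\in\N$ such that $2\varphi(n)\le\varphi(Kn)$ for all
large $n$;
\item[(A3)] $\log\varphi(2^j)=\Phi(j)+O(1)$ for some $\Phi:\N\to\N$ that is
computable in polynomial time, with $j$ written in binary.
\end{itemize}
Examples are the functions that eventually equal $n^\alpha(\log n)^\beta$,
where $\alpha\in(0,1)$ and $\beta\in\R$ can be approximated to within $2^{-k}$
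in time polynomial in $k$. Thus $\alpha$ may be algebraic, or $1/\pi$, or
$1/e$.

\begin{theorem}\label{t:general}
For every admissible $\varphi$ there is a torsion-free polycyclic group $\G$
with $\CL_\G(n)\simeq 2^{\varphi(n)}$.
\end{theorem}

Both results come from a device that converts arithmetic into conjugator
length. Let $\Sigma$ be a finite system of polynomial equations with integer
coefficients, one of whose unknowns is called $y$. Say that a rational
solution has \emph{size at most $n$} if its coordinates have absolute value at
most $2^n$ and have a common denominator that is at most $n$. The denominator
is therefore only logarithmic in the bound on the coordinates. Let
$Y_\Q(n)$ be the largest value of $|y|$ in a rational solution of size at most
$n$, and let $Y_\Z(n)$ be the largest value in an integer solution of size at
most $n$. (The maximum of the empty set is $0$.)

\begin{theorem}\label{t:transfer}
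For every $\Sigma$ there are a finitely generated torsion-free 2-step
nilpotent group $N$, a semidirect product $\G_\Sigma=N\rtimes\Z$ and a
constant $C$ such that
\[
Y_\Z(n)\ \preceq\ \CL_{\G_\Sigma}(n)\ \preceq\ n^C+n^2\,Y_\Q(n).
\]
\end{theorem}

The group $\G_\Sigma$ is the fundamental group of the mapping torus of an
automorphism of a nilmanifold. Its large-scale geometry depends only on the
equations as they appear over $\R$, whereas its conjugator length depends on
their arithmetic. Quasi-isometric nilpotent groups can have conjugator length
functions of different polynomial degrees \cite{DV}. Among polycyclic groups
the discrepancy can be much greater.

\begin{corollary}\label{c:qi}
Suppose that each of $f_1,\dots,f_m$ is either $2^n$ or $2^{\varphi(n)}$ with
$\varphi$ admissible. Then there are pairwise quasi-isometric polycyclic
groups $\G_0,\dots,\G_m$ such that $\CL_{\G_0}$ is polynomially bounded and
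$\CL_{\G_i}\simeq f_i$ for $i=1,\dots,m$.
\end{corollary}

These results stop short of a full classification. We obtain no
superpolynomial examples that lie below every $2^{n^\alpha}$. Also, our groups
have derived length $3$, so they do not bear on the metabelian part of
\cite[Open Problem~4.12]{BRS}.

\bigskip
\noindent\textbf{An outline of the proof.}
Write $\G_\Sigma=N\rtimes\langle t\rangle$. The directions in $N$ that $t$
expands or contracts are exponentially distorted. Linear algebra produces
conjugators with at most exponentially large coordinates, so these directions
contribute only a linear amount to conjugator length. Everything therefore
depends on the \emph{neutral} directions, where the eigenvalues of $t$ have
modulus $1$. These are undistorted (Section~\ref{s:distance}). In our groups
they form two planes, each of which is a complex place of a number field and
so is irrational with respect to $N$.

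A conjugator from $\gamma$ to $\gamma'$ can be adjusted by any element of the
centraliser of $\gamma$. For most $\gamma\in N$, the centraliser projects
densely to both planes, and this makes short conjugators available. We design
the commutator map of $N$ (Section~\ref{s:groups}) so that the projection to
the second plane can fail to be dense only if the coordinates of $\gamma$
encode a rational solution of $\Sigma$. For an integer solution, the
projection lies on a family of parallel lines whose spacing is comparable to
$|y|$. Conjugating by an element midway between two of these lines gives the
lower bound in Theorem~\ref{t:transfer}. The upper bound comes from the study
of centralisers in Section~\ref{s:cent}.

Conditions on centralisers are insensitive to replacing $\gamma$ by a power.
They are therefore homogeneous, and by themselves they cannot tell integer
solutions from rational ones. This is a serious obstacle, because very little
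is known about the growth of rational solutions of general systems. The first
neutral plane is there to overcome it. That plane never obstructs a
conjugator, but an element that encodes a solution with denominator $d$ is
forced to have a component of length at least $d$ in it. Thus numerators are
paid for logarithmically and denominators linearly.

What remains is to find systems for which $Y_\Z$ and $Y_\Q$ have the same
prescribed growth. We use the congruences for Pell's equation that lie behind
the Diophantine definition of exponentiation, due to Robinson and Matiyasevich
(see \cite{Rob,Davis}). In Section~\ref{s:pell} we show that they remain
reliable in the presence of small denominators unless some unknown is very
large. Since our aim is to force an unknown to be large, either outcome will
serve. The proofs are completed in Section~\ref{s:final}.

The use of a tailor-made commutator map to build a chosen linear system into a
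conjugacy problem comes from \cite{BRb}. Number fields, their archimedean
places, and different rational forms of one real group were brought to bear on
conjugator length in nilpotent groups in \cite{DV}.

\section{Preliminaries}\label{s:prelim}

We take $\N=\{1,2,\dots\}$. We write $f\preceq g$ if there is $C\in\N$ with
$f(n)\le Cg(Cn+C)+C$ for all $n$, and $f\simeq g$ if $f\preceq g\preceq f$.
Up to $\simeq$, the function $\CL_\G$ is independent of the generating set.
The letter $C$ denotes a constant that may change from line to line. It, and
the constants implicit in $O(\cdot)$ and $\asymp$, depend only on the group or
system under discussion.

Throughout, a \emph{module} is a finitely generated free abelian group $M$
with an automorphism $t$ that is diagonalisable over $\mathbb C$. We fix a
norm $\|\cdot\|$ on $M\otimes\R$ and write
\[
M\otimes\R=M^+\oplus M^-\oplus M^0,
\]
where the eigenvalues of $t$ on the summands have modulus $>1$, $<1$ and $=1$
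respectively. The \emph{neutral component} of a vector $v$ is its component in
$M^0$. We denote by $|v|_0$ the length of this component in a fixed
$t$-invariant Euclidean norm on $M^0$. The dual $\Hom(M,\Z)$ is a module under
$tf=f\circ t^{-1}$.

We shall call on three results from the literature. The first is a weak form
of the main theorem of \cite{BFRT}.

\begin{lemma}\label{l:linear}
Consider a system of linear equations of fixed dimensions whose coefficients
and constant terms are integers of absolute value at most $H$, where $H\ge2$.
If it has an integer solution, then it has one of norm at most $H^C$.
\end{lemma}

The second is the case of two logarithms in Baker's theorem
\cite[Theorem~3.1]{Baker}.

\begin{theorem}\label{t:baker}
If $\mu$ is an algebraic number of modulus $1$ that is not a root of unity,
then there is a constant $C$ such that $|\mu^m-1|\ge(2|m|)^{-C}$ for all
integers $m\neq0$.
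\end{theorem}

The third is the quantitative form, due to Adleman and Manders, of the
solution to Hilbert's tenth problem. It is not used in the proofs of
Theorems~\ref{t:main} and~\ref{t:transfer}.

\begin{theorem}[\cite{AM75,AM76}]\label{t:AM}
If $\mathcal D\subseteq\N^2$ is decidable in polynomial time, then there are
an integer polynomial $P(i,j,a_1,\dots,a_s)$ and a constant $C$ with the
following properties. The equation $P=0$ is soluble in
$a_1,\dots,a_s\in\N$ if and only if $(i,j)\in\mathcal D$, and in that case
there is a solution with $\log a_l\le 2^{(\log 4ij)^C}$ for all $l$.
\end{theorem}

\section{Normal forms and distance}\label{s:distance}

In this section $U$, $W$ and $Z$ are modules on which no eigenvalue of $t$ is
a root of unity, $Z^0=0$, and $B:U\times W\to Z$ is a $t$-equivariant bilinear
map. Let $N$ be the set $U\times W\times Z$ with multiplication
\[
(u,w,z)(u',w',z')=(u+u',\ w+w',\ z+z'+B(u,w')).
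\]
This is a torsion-free nilpotent group of class at most $2$, and for
$g=(u',w',z')$ we have
\begin{equation}\label{e:conj}
g^{-1}(u,w,z)\,g=(u,\ w,\ z+B(u,w')-B(u',w)).
\end{equation}
Let $\G=N\rtimes\langle t\rangle$, where $t(u,w,z)t^{-1}=(tu,tw,tz)$. We
measure word length $|\cdot|$ in $\G$ with respect to $t$ and a finite
generating set for $N$. Each element of $\G$ has a unique normal form $gt^m$
with $g=(u,w,z)\in N$. Put
\[
\|g\|=2+\|u\|+\|w\|+\|z\|\qquad\text{and}\qquad |g|_0=|u|_0+|w|_0 .
\]
The following estimate is of a standard kind; compare \cite{Osin}.

\begin{lemma}\label{l:length}
For $g\in N$ and $m\in\Z$ we have\ \ $1+|gt^m|\asymp |m|+\log\|g\|+|g|_0$.
\end{lemma}

\begin{proof}
Put a word of length $n$ into normal form, reading from the left. Each letter
either changes $m$ by $\pm1$, or multiplies $g$ on the right by $t^jat^{-j}$,
where $|j|\le n$ and $a^{\pm1}$ is a generator of $N$. We have
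$\|t^jat^{-j}\|\le C^n$ and $|t^jat^{-j}|_0=|a|_0$. So at the end $|m|\le n$,
$\log\|g\|=O(n+1)$ and $|g|_0=O(n)$.

For the opposite inequality, note that $(u,w,z)=(0,w,0)(u,0,0)(0,0,z)$. It is
therefore enough to bound the length of a vector $v\in M$ in the subgroup
$M\rtimes\langle t\rangle$, for $M=U,W,Z$. This subgroup is a cocompact
lattice in $(M\otimes\R)\rtimes\langle t\rangle$. So we may instead use the
word metric on the latter group given by $t$ and the unit ball of
$M\otimes\R$. The components of $v$ in $M^+$ and $M^-$ are conjugates of
vectors in the unit ball by powers $t^j$ with $|j|=O(\log(2+\|v\|))$. The
neutral component has length $O(1+|v|_0)$.
\end{proof}

We can now dispose of everything except the neutral components of conjugators
between elements of $N$.

\begin{proposition}\label{p:reduction}
Suppose that $\gamma,\gamma'\in\G$ are conjugate and have length at most $n$.
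\begin{enumerate}
\item If $\gamma\notin N$, then there is a conjugator of length at most
$Cn^C$.
\item If $\gamma\in N$, then $g^{-1}\gamma g=t^j\gamma't^{-j}$ for some
$j\in\Z$ and $g\in N$ with $|j|=O(n)$ and $\log\|g\|=O(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $gt^j$ be a conjugator, so $g^{-1}\gamma g=t^j\gamma't^{-j}$.

(1) Write $\gamma=(u_1,w_1,z_1)t^m$, where $0<|m|\le n$. Multiplying the
conjugator on the left by a power of $\gamma$, we may assume that
$0\le j<|m|$. Then $t^j\gamma't^{-j}=(u_2,w_2,z_2)t^m$ has length at most
$3n$, and $g=(u,w,z)$ satisfies
\begin{gather*}
(t^m-1)u=u_2-u_1,\qquad (t^m-1)w=w_2-w_1,\\
(t^m-1)z=z_2-z_1+B(u,w_2)-B(u_1,t^mw).
\end{gather*}
On each of $U$, $W$ and $Z$, the map $t^m-1$ is given by a non-singular
integer matrix with entries of absolute value at most $2^{O(n)}$. So
Lemma~\ref{l:length} and Cramer's rule give $\log\|g\|=O(n)$. The neutral
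components of $u_2-u_1$ and $w_2-w_1$ have length $O(n)$, so
$|g|_0\le Cn^C$ by Theorem~\ref{t:baker}. Now apply Lemma~\ref{l:length}.

(2) We may assume that $\gamma\ne1$. If $\gamma\notin Z$, let $v$ and $v'$ be
the images of $\gamma$ and $\gamma'$ in $U\oplus W$. Otherwise let $v=\gamma$
and $v'=\gamma'$, which lie in $Z$. In both cases $v=t^jv'$, and $v,v'$ are
non-zero vectors of norm at most $2^{O(n)}$. Fix a basis of eigenfunctionals
for $t$ with algebraic coefficients. Some member $\theta$ of it, with
eigenvalue $\mu$ say, does not vanish at $v'$, and then
$\mu^j=\theta(v)/\theta(v')$. The right-hand side has logarithmic Weil height
$O(n)$. The height of the left-hand side is $|j|$ times that of $\mu$, which
is positive because $\mu$ is not a root of unity. Hence $|j|=O(n)$.

With $j$ fixed, \eqref{e:conj} shows that the condition on $g$ is a system of
linear equations whose coefficients and constant terms have absolute value at
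most $2^{O(n)}$. Lemma~\ref{l:linear} completes the proof.
\end{proof}

If $U^0=W^0=0$, this argument shows that $\CL_\G(n)\preceq n$. Eigenvalues of
modulus $1$ are thus essential in what follows.

\section{The groups $\G_\Sigma$}\label{s:groups}

\subsection*{Three number rings}
Let $\theta_1=2^{1/4}$ and $\theta_2=2^{1/2}$. For $i=1,2$, define
\[
R_i=\Z[\theta_i]\qquad\text{and}\qquad \OO_i=R_i[\lambda_i],
\qquad\text{where}\quad \lambda_i+\lambda_i^{-1}=1+\theta_i,\quad\lambda_i>1.
\]
(Thus $\lambda_2$ is a Salem number.) Let $K_i$ be the field of fractions of
$\OO_i$, and fix an embedding $\sigma_i:K_i\to\mathbb C$ with
$\sigma_i(\theta_i)=-\theta_i$. As $|1-\theta_i|<2$, the number
$\sigma_i(\lambda_i)$ is non-real and has modulus $1$. Hence
$\OO_i=R_i\oplus R_i\lambda_i$, and $K_i$ has an involution $x\mapsto\bar x$
that fixes $R_i$ and inverts $\lambda_i$. Under $\sigma_i$ it becomes complex
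conjugation.

The conjugates of $1+\theta_i$ other than $1-\theta_i$ lie outside the real
interval $[-2,2]$. So $\sigma_i$ and its complex conjugate are the only
embeddings in which $\lambda_i$ has modulus $1$. We make $\OO_i$ a module by
letting $t$ act as multiplication by $\lambda_i$. Then no eigenvalue is a root
of unity, the neutral subspace is a plane, and we may identify the neutral
component of $x\in\OO_i$ with $\sigma_i(x)$. Every conjugate of $1+\theta_i$
has modulus less than $3-\frac13$, so every eigenvalue has modulus in
$(\frac13,3)$. On $\OO_2$ we shall use the $t$-invariant pairing
\[
\langle h,h'\rangle=\Tr_{K_2/\Q}\bigl(h\,\overline{h'}\bigr).
\]

The third ring is $S=\Z[\sqrt3]$, with field of fractions $L\subset\R$ and
Galois involution $a\mapsto a^*$. The unit $\e=2+\sqrt3$ satisfies $\e\e^*=1$
and $\e>3$. For a module $M$ and $j\in\Z$, let $M(j)$ be $M\otimes_\Z S$ with
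$t$ acting as $t\otimes\e^j$. The involution $*$ acts on the second factor and
maps $M(j)$ equivariantly to $M(-j)$. If $j\ne0$ and the eigenvalues on $M$
have moduli in $(\frac13,3)$, then $M(j)^0=0$.

\subsection*{Encoding the equations}
By introducing new unknowns to stand for products, we may assume that the
equations of $\Sigma$ have degree at most $2$. This does not increase $Y_\Q$,
and it replaces $Y_\Z$ by an equivalent function. Call the unknowns
$v_1,\dots,v_k$, with $v_1=y$. Then the equations can be written
$F_j(v,v)=0$ for $j=1,\dots,l$, where $v=(1,v_1,\dots,v_k)$ and the $F_j$ are
integral bilinear forms on $\Z^{k+1}$. Consider the module
\[
A=\Z^{k+1}\oplus\OO_1\oplus\OO_2\oplus\OO_2,
\qquad\text{with elements}\quad v=(v_0,\dots,v_k,v_\pp,v_\qq,v_\rr),
\]
where $t$ acts trivially on $\Z^{k+1}$. Let $A'$ be the group
$\Z^l\oplus\OO_1\oplus\OO_2\oplus\OO_2$, with $t$ acting as $\lambda_2$ on the
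last summand and \emph{trivially on all the others}. There is an equivariant
bilinear map $Q:A\times A\to A'$ given by
\[
Q(v,v')=\Bigl(\bigl(F_j(v,v')\bigr)_j,\ \
v_\pp\overline{v'_\pp}-v_0v'_0,\ \
v_\qq\overline{v'_\qq}-v_0v'_0,\ \
v_0v'_\rr-(v_0+\sqrt2\,v_1)v'_\qq\Bigr).
\]
We extend it $S$-bilinearly. By a \emph{point} we mean a vector
$v\in A\otimes\Q$ with $v_0=1$ and $Q(v,v)=0$. This says that
$(v_1,\dots,v_k)$ is a rational solution of $\Sigma$ and that
\begin{equation}\label{e:point}
v_\pp\overline{v_\pp}=1,\qquad v_\qq\overline{v_\qq}=1,\qquad
v_\rr=(1+\sqrt2\,y)\,v_\qq .
\end{equation}

\subsection*{The commutator map}
Define modules
\begin{align*}
W&=A(2)\oplus\OO_1\oplus\OO_2(1), &&\text{with elements } w=(e,x,s),\\
\Psi&=A(1)\oplus\Z(4), &&\text{with elements } (\psi,\chi),\\
E&=A(3)\oplus A(1)\oplus A'(3)\oplus\OO_1(1)\oplus\OO_2(2).
\end{align*}
Coordinates of $e$ and $\psi$ are labelled as in $A$; in particular
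$e_0,\psi_0\in S$. For $w\in W$, define homomorphisms $\Theta_w:\Psi\to E$ and
$\Theta'_w:\Psi\to\OO_2$ by
\begin{align}
\Theta_w(\psi,\chi)&=\bigl(e_0\psi-\psi_0e,\ \ e_0\psi^*-\psi_0^*e,\ \
Q(\psi,e),\ \ \psi_0x-\psi_0^*e_\pp,\ \ \psi_0s-\chi e_\rr^*\bigr),
\label{e:theta}\\
\Theta'_w(\psi,\chi)&=\psi_0^*s+\psi_0s^*.\notag
\end{align}
The last expression is fixed by $*$, so it does lie in $\OO_2$. Both
expressions are $\Z$-bilinear in $w$ and $(\psi,\chi)$. Counting powers of
$\e$ in each term shows that they are $t$-equivariant. Finally, let
\[
U=\Hom(E,\Z)\oplus\OO_2,\qquad Z=\Hom(\Psi,\Z),\qquad
B\bigl((f,h),w\bigr)=f\circ\Theta_w+\langle h,\Theta'_w(\cdot)\rangle .
\]
These data satisfy the hypotheses of Section~\ref{s:distance}, and we define
$\G_\Sigma$ to be the resulting group $N\rtimes\langle t\rangle$. The neutral
components of $(e,x,s)\in W$ and $(f,h)\in U$ are $\sigma_1(x)$ and
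$\sigma_2(h)$.

\begin{definition}
A vector $w\in W$ is \emph{special} if there is $(\psi,\chi)\in\Psi$ with
$\Theta_w(\psi,\chi)=0$ and $\Theta'_w(\psi,\chi)\neq0$.
\end{definition}

The purpose of \eqref{e:theta} is to make the following lemma true.

\begin{lemma}\label{l:special}
If $w$ is special, then there are a point $v$ and a positive integer $d$ such
that
\[
dv\in A,\qquad d\le|w|_0,\qquad \|v\|=O(\|w\|),\qquad
\Theta'_w(\Psi)\subseteq\Q\,v_\rr .
\]
\end{lemma}

\begin{proof}
Let $w=(e,x,s)$ and let $(\psi,\chi)$ be as in the definition. We tensor with
$\Q$, so that each coordinate of \eqref{e:theta} lies in a vector space over
$L$. As $\Theta'_w(\psi,\chi)\ne0$, we have $\psi_0\ne0$ and $s\ne0$. The
vanishing of the fifth coordinate then gives $e\ne0$, and that of the first
gives $e_0\ne0$ and
\[
v:=e/e_0=\psi/\psi_0\in A\otimes L .
\]
The second coordinate gives $v^*=v$, so $v\in A\otimes\Q$. The third gives
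$Q(v,v)=0$. Thus $v$ is a point. By the fifth, $s$ lies in $Lv_\rr$, so every
value of $\Theta'_w$ lies in $\Q v_\rr$.

The fourth coordinate says that $x=\rho\,v_\pp$, where
$\rho=\psi_0^*e_0/\psi_0\in L$. Both $x$ and $v_\pp\neq0$ are fixed by $*$,
so $\rho$ is rational and $\rho^2=\rho\rho^*=e_0e_0^*$. By \eqref{e:point} we
have $|\sigma_1(v_\pp)|=1$, so $|\rho|=|\sigma_1(x)|=|w|_0$. Write
$e_0=a+b\sqrt3$ with $a,b\in\Z$. Since $e=e_0v$ lies in $A\otimes S$, the
vectors $av$ and $bv$ lie in $A$ and have norm $O(\|w\|)$. Hence
$\|v\|=O(\|w\|)$, and $dv\in A$ for $d=\gcd(a,b)$. Finally, $d^2$ divides the
non-zero integer $e_0e_0^*=\rho^2$, so $d\le|w|_0$.
\end{proof}

\subsection*{Lower bound for Theorem \ref{t:transfer}}
Let $(v_1,\dots,v_k)$ be an integer solution of $\Sigma$ of size at most $n$,
with $v_1=y$. Extend it to the point
\[
v=(1,v_1,\dots,v_k,\,1,\,1,\,1+\sqrt2\,y)\in A
\]
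and put $w=(v,v_\pp,v_\rr)\in W$. Then
\begin{equation}\label{e:witness}
\Theta_w(v,1)=0\qquad\text{and}\qquad\Theta'_w(v,1)=2v_\rr .
\end{equation}
Let $h_0=\lfloor|y|/2\rfloor$ and $u_0=(0,h_0)\in U$. By \eqref{e:conj}, the
elements
\[
\gamma=(0,w,0)\qquad\text{and}\qquad\gamma'=(0,w,-B(u_0,w))
\]
are conjugate. As $|w|_0=1$, Lemma~\ref{l:length} shows that both have length
$O(n)$.

Suppose that $gt^j$ conjugates $\gamma$ to $\gamma'$. Then $t^jw=w$, so $j=0$.
If $(f,h)$ is the $U$-coordinate of $g$, then $B((f,h),w)=B(u_0,w)$ by
\eqref{e:conj}. Evaluating at $(v,1)$ and using \eqref{e:witness}, we find
that $\langle h,v_\rr\rangle=\langle h_0,v_\rr\rangle$. Write
$h+\bar h=a+b\sqrt2$ with $a,b\in\Z$. Then $\langle h,v_\rr\rangle=2(a+2by)$,
so $a+2by=2h_0$. Therefore
\[
2|\sigma_2(h)|\ \ge\ |a-b\sqrt2|\ =\ \bigl|2h_0-b(2y+\sqrt2)\bigr|\ \ge\ |y|-2,
\]
as one sees by treating $b=0$ and $b\ne0$ separately. By
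Lemma~\ref{l:length}, $|y|=O(1+|g|)$. This proves that
$Y_\Z\preceq\CL_{\G_\Sigma}$.

\section{Centralisers in $\G_\Sigma$}\label{s:cent}

By \eqref{e:conj}, the effect of conjugating $(u,w,z)$ by $g\in N$ is
unchanged if we add an element of $\ker B(\cdot,w)$ to the $U$-coordinate of
$g$, or an element of $\ker B(u,\cdot)$ to its $W$-coordinate. We need to know
how finely these two subgroups of the centraliser fill the neutral planes.
Short vectors will come from the pigeonhole principle.

\begin{lemma}\label{l:pigeon}
Let $H\ge1$. If a subgroup of $R_i$ contains two linearly independent elements
of norm at most $H$, then it contains an element $\pi\ne0$ with
$\|\pi\|=O(H^2)$ and $|\sigma_i(\pi)|\le1$.
\end{lemma}

\begin{proof}
Call the two elements $\pi_1$ and $\pi_2$. The $(m+1)^2$ numbers
$\sigma_i(a\pi_1+b\pi_2)$ with $0\le a,b\le m$ are real and lie in an interval
of length at most $CmH$. For $m=\lceil CH\rceil$, two of them differ by at
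most $1$.
\end{proof}

\begin{proposition}\label{p:cent}
Suppose that $(u,w,z)\in N$ has length at most $n$ in $\G_\Sigma$. Then each
of $\ker B(u,\cdot)\le W$ and $\ker B(\cdot,w)\le U$ contains two vectors of
norm at most $2^{O(n)}$ whose neutral components
\begin{enumerate}
\item have lengths between $2^{-O(n)}$ and $Cn^2(1+Y_\Q(Cn))$, and
\item span lines that meet at an angle of at least $1/C$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:length}, $u$ and $w$ have norm at most $2^{O(n)}$ and
$|w|_0=O(n)$. The conjugates of a non-zero element of $\OO_i$ have product of
modulus at least $1$. So the lower bound in (1) will be automatic once the
neutral components are non-zero.

\smallskip
\noindent\emph{The kernel in $W$.}
Let $u=(f,h)$. For $x\in\OO_1$, the functional $B(u,(0,x,0))$ sends
$(\psi,\chi)$ to $f(0,0,0,\psi_0x,0)$. It vanishes identically if it vanishes
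for $\psi_0=1$ and $\psi_0=\sqrt3$. These are two linear conditions on $x$,
with integer coefficients of absolute value at most $2^{O(n)}$. Since $R_1$
has rank $4$, Cramer's rule provides two independent solutions of norm at most
$2^{O(n)}$ in $R_1$, and likewise in $R_1\lambda_1$. Lemma~\ref{l:pigeon} then
yields non-zero solutions $x\in R_1$ and $x'\in R_1\lambda_1$ of norm at most
$2^{O(n)}$ with $|\sigma_1(x)|,|\sigma_1(x')|\le1$. Their neutral components
lie on the fixed lines $\R$ and $\R\sigma_1(\lambda_1)$.

\smallskip
\noindent\emph{The kernel in $U$, when $w$ is not special.}
In this case $\ker\Theta_w\subseteq\ker\Theta'_w$, so $\Theta'_w$ factors
through $\Theta_w$ over $\Q$. By Cramer's rule, there are a positive integer
$D$ and a homomorphism $J:E\to\OO_2$ with $D\Theta'_w=J\circ\Theta_w$, such
that $D$ and the entries of $J$ have absolute value at most $2^{O(n)}$. For
every $h\in\OO_2$ we then have
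\[
\bigl(-\langle h,J(\cdot)\rangle,\ Dh\bigr)\in\ker B(\cdot,w).
\]
Take $\pi\in DR_2$ as in Lemma~\ref{l:pigeon}. The two vectors with $Dh=\pi$
and $Dh=\pi\lambda_2$ are as required.

\smallskip
\noindent\emph{The kernel in $U$, when $w$ is special.}
Take $v$ and $d$ from Lemma~\ref{l:special}. Then $d\le Cn$, and
$(v_1,\dots,v_k)$ is a rational solution of $\Sigma$ of size at most $Cn$. So
$y=v_1$ satisfies $|y|\le Y_\Q(Cn)$. The lemma also shows that
$(0,h)\in\ker B(\cdot,w)$ whenever $\langle h,v_\rr\rangle=0$. By
\eqref{e:point}, for all $c\in K_2$ we have
\[
\langle c\,v_\qq,v_\rr\rangle=\Tr_{K_2/\Q}\bigl(c\,(1+\sqrt2\,y)\bigr).
\]
This vanishes for $c=\lambda_2-\overline{\lambda_2}$ and for
$c=\sqrt2\,(1-\sqrt2\,y)$. Clearing denominators, we obtain non-zero elements
\[
h=d\,(\lambda_2-\overline{\lambda_2})\,v_\qq\qquad\text{and}\qquad
h'=d^2\sqrt2\,(1-\sqrt2\,y)\,v_\qq
\]
of $\OO_2$, of norm at most $2^{O(n)}$, with $(0,h)$ and $(0,h')$ in the
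kernel. Their images under $\sigma_2$ are an imaginary and a real multiple of
the unit complex number $\sigma_2(v_\qq)$, so they are orthogonal. Their
lengths are at most $2d$ and $2d^2(1+|y|)$.
\end{proof}

\subsection*{Upper bound for Theorem \ref{t:transfer}}
Let $\gamma$ and $\gamma'$ be conjugate elements of length at most $n$. In
view of Proposition~\ref{p:reduction}, we may assume that
$\gamma=(u,w,z)\in N$ and that we have a conjugator $gt^j$ with $|j|$ and
$\log\|g\|$ both $O(n)$.

Express the neutral component of the $U$-coordinate of $g$ as a real
combination of the neutral components of the two vectors in $\ker B(\cdot,w)$
given by Proposition~\ref{p:cent}. By (1) and (2), the coefficients have
absolute value at most $2^{O(n)}$. Round them to the nearest integers and
subtract the corresponding combination of the two vectors. Do the same in $W$.
The result is a conjugator $g't^j$ with
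\[
\log\|g'\|=O(n)\qquad\text{and}\qquad|g'|_0\le Cn^2(1+Y_\Q(Cn)).
\]
Lemma~\ref{l:length} now gives $\CL_{\G_\Sigma}(n)\le Cn^C+Cn^2Y_\Q(Cn)$, and
Theorem~\ref{t:transfer} is proved.\qed

\section{Quantifying Pell's equation}\label{s:pell}

We allow two abbreviations when writing down systems of equations. An unknown
in $L=\Q(\sqrt3)$ stands for its two rational coordinates. An inequality
$a\le b$ between rational quantities stands for an equation that expresses
$b-a$ as the sum of the squares of four new unknowns. Every rational solution
satisfies the inequality. Conversely, if $a\le b$ are integers, then by
Lagrange's theorem the new unknowns can be taken to be integers of absolute
value at most $\sqrt{b-a}$.

A \emph{Pell element} is an element $\xi\in L$ with $\xi\xi^*=1$ whose two
coordinates are non-negative. We write $[\xi]=(\xi+\xi^{-1})/2$ for its first
coordinate, and note that $1\le[\xi]\le\xi\le2[\xi]$. The non-negative powers
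of $\e$ are integral Pell elements.

\begin{definition}
The system $\Pow(\xi,\eta;b,k,c)$ has rational unknowns $b,k,c$ and unknowns
$\xi,\eta,\kappa_1,\kappa_2,\kappa_3$ in $L$. It states that $\xi$ and $\eta$
are Pell elements, that
\[
b,k,c\ge1,\qquad (2bkc)^{10}\le[\xi],
\]
and that
\[
\eta-1=(\xi-1)\kappa_1,\qquad \kappa_1-k=(\xi-1)\kappa_2,\qquad
\eta-c=(\xi-b)\kappa_3 .
\]
\end{definition}

Over the integers the last three equations are the classical congruences.
Over $\Q$ they say nothing until one bounds the denominators.

\begin{lemma}\label{l:pow}
\leavevmode
\begin{enumerate}
\item Let $b,k\in\N$ and $c=b^k$, and let $\xi$ be a positive power of $\e$
with $(2bkc)^{10}\le[\xi]$. These values and $\eta=\xi^k$ extend to an integer
solution of $\Pow$ of size $O(k\log\xi)$.
\item Suppose that a rational solution of $\Pow$ has common denominator $d$
and that
\begin{equation}\label{e:safe}
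100\,\log(2d)\,\log(\xi\eta)\le(\log\xi)^2 .
\end{equation}
Then $k\in\N$, $\eta=\xi^k$ and $c\le b^k$. If moreover $b^k\le\xi^{1/10}$,
then $c=b^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take
\[
\kappa_1=\sum_{i<k}\xi^i,\qquad
\kappa_2=\sum_{i<k}\frac{\xi^i-1}{\xi-1},\qquad
\kappa_3=\sum_{i<k}\xi^ib^{k-1-i},
\]
where, here and below, the sums start at $i=0$.

(2) Note that $\xi\ge2^{10}$ and $b,k,c\le\xi^{1/10}$. We shall use the
following claim three times.

\medskip
\noindent\emph{Claim. Suppose that $\delta=(\xi-a)\kappa$, where
$a\in[1,\xi^{1/10}]$ is rational and $D\kappa\in S$ for some positive integer
$D\le\xi^{1/10}$. If $|\delta\delta^*|\le\xi^{1/2}$, then $\delta=0$.}
\medskip

Indeed, if $\kappa\ne0$ then $|\kappa\kappa^*|\ge D^{-2}$, and so
\[
|\delta\delta^*|=(\xi-a)(a-\xi^{-1})\,|\kappa\kappa^*|
\ \ge\ \tfrac12\,\xi\cdot\xi^{-1/5}\ >\ \xi^{1/2}.
\]

Let $j\ge0$ be an integer nearest to $\log\eta/\log\xi$. Then
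$j+\frac12\le\log(\xi\eta)/\log\xi$, so \eqref{e:safe} gives
\[
(2d)^{10j+5}\le\xi^{1/10}.
\]
In particular $j\le\xi^{1/10}$, and we may take $D=d^{2j+1}$ in the claim.

The element $\zeta=\eta\xi^{-j}$ lies in $[\xi^{-1/2},\xi^{1/2}]$ and
satisfies $\zeta^*=\zeta^{-1}$. Hence
$|(\zeta-1)(\zeta-1)^*|=\zeta+\zeta^{-1}-2\le\xi^{1/2}$. Also
\[
\zeta-1=(\xi-1)\cdot(\xi^*)^j\Bigl(\kappa_1-\sum_{i<j}\xi^i\Bigr).
\]
By the claim, $\zeta=1$. So $\eta=\xi^j$ and $\kappa_1=\sum_{i<j}\xi^i$, whence
\[
j-k=(\xi-1)\Bigl(\kappa_2-\sum_{i<j}\frac{\xi^i-1}{\xi-1}\Bigr).
\]
As $|j-k|\le\xi^{1/10}$, the claim gives $k=j$. Finally,
\[
b^k-c=(\xi-b)\Bigl(\kappa_3-\sum_{i<k}\xi^ib^{k-1-i}\Bigr).
\]
If $b^k\le\xi^{1/10}$, the claim gives $c=b^k$. If not, then
$c\le\xi^{1/10}<b^k$.
\end{proof}

We use $\Pow$ to force one unknown to be much larger than another.

\begin{definition}
For an integer $r\ge2$, the system $\Step_r(X,X')$ consists of the systems
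$\Pow(\xi,\eta;b_{i-1},k,b_i)$ for $i=1,\dots,r$, each with its own
$\kappa_1,\kappa_2,\kappa_3$, together with
\[
b_0=2,\qquad 2\le X\le b_r,\qquad X'=4\,[\xi]\,[\eta].
\]
\end{definition}

In any solution, $\xi\ge X^{10}$ and $X'\ge\xi\eta$.

\begin{lemma}\label{l:step}
\leavevmode
\begin{enumerate}
\item Every integer $X\ge2$ extends to an integer solution of $\Step_r$ of
size $O((\log X)^{1+1/r})$ in which $k=\lceil(\log X)^{1/r}\rceil$,
$b_i=2^{k^i}$, $\eta=\xi^k$, and $\xi$ is a power of $\e$ with
$\log\xi\asymp k^r$.
\item In a rational solution with common denominator $d$ and
$\log X\ge(\log2d)^2$, we have $\log X'\ge(\log X)^{1+1/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $k$ and the $b_i$ as stated, let $\xi$ be the least positive
power of $\e$ with $[\xi]\ge(2kb_r^2)^{10}$, and apply Lemma~\ref{l:pow}(1).

For (2), suppose first that \eqref{e:safe} holds. Then $\eta=\xi^k$ and
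$b_i\le b_{i-1}^k$ for all $i$. So $\log X\le\log b_r\le k^r$, and
\[
\log X'\ge k\log\xi\ge(\log X)^{1+1/r}.
\]
If \eqref{e:safe} fails, then
\[
\log X'\ \ge\ \log(\xi\eta)\ >\ \frac{(\log\xi)^2}{100\log2d}\ \ge\
\frac{(\log X)^2}{\log 2d}\ \ge\ (\log X)^{3/2},
\]
and this suffices because $r\ge2$ and $\log X\ge1$.
\end{proof}

\begin{proposition}\label{p:amp}
For each rational $\beta>1$ there is a system $\Amp_\beta(X,X')$, which
includes the condition $X\ge2$, with the following properties.
\begin{enumerate}
\item Every integer $X\ge2$ extends to an integer solution of size
$O((\log X)^\beta)$.
\item In a rational solution with common denominator $d$ and
$\log X\ge(\log2d)^2$, we have $\log X'\ge(\log X)^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\beta=p/q$ with $p,q\in\N$, then $\beta=\prod_{r=2q}^{2p-1}(1+1/r)$. Take
the union of the systems $\Step_r(X_r,X_{r+1})$ for $2q\le r<2p$, with
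disjoint auxiliary unknowns, and put $X=X_{2q}$ and $X'=X_{2p}$. Apply
Lemma~\ref{l:step} to each system in turn, noting that $X_{r+1}\ge X_r$.
\end{proof}

\section{The proofs of Theorems \ref{t:main} and \ref{t:general}}
\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Sigma=\Amp_{1/\alpha}(y,X')$. By Proposition~\ref{p:amp}(1),
$2^{n^\alpha}\preceq Y_\Z(n)$. In a rational solution of size at most $n$ we
have $d\le n$ and $\log X'\le n$. So Proposition~\ref{p:amp}(2) gives
\[
\log y\le\max\{n^\alpha,\ (\log2n)^2\},
\]
and hence $Y_\Q(n)\le2^{n^\alpha}$ for large $n$. As
$n^C+n^22^{n^\alpha}\preceq2^{n^\alpha}$, Theorem~\ref{t:transfer} shows that
$\CL_{\G_\Sigma}(n)\simeq2^{n^\alpha}$.
\end{proof}

Theorem~\ref{t:general} needs one further idea. If $a$ is rational and $a^k$
has denominator less than $2^k$, then $a$ is an integer. So once we have exact
exponentiation with a large exponent, we can force chosen unknowns to be
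integers and appeal to Theorem~\ref{t:AM}.

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $\alpha$ and $\Phi$ be as in (A1) and (A3). Choose a rational $\beta>1$
and an integer $r\ge2$ with
\begin{equation}\label{e:window}
\frac1{2\alpha}<\beta<\beta\Bigl(1+\frac2r\Bigr)<\frac1\alpha .
\end{equation}
Let $P(i,j,a_1,\dots,a_s)$ be the polynomial that Theorem~\ref{t:AM} provides
for the set $\{(i,j):i\le\Phi(j)\}$.

We begin the system $\Sigma$ with $\Amp_\beta(y,X)$ and $\Step_r(X,X')$. The
symbols $\xi,\eta,k,b_0,\dots,b_r$ will refer to the unknowns of this last
copy of $\Step_r$. We add a Pell element $\xi_1$ with $[\xi_1]\ge(X')^{10}$,
and we write $c\doteq b^h$ as shorthand for the conditions
\[
\Pow(\xi_1,\eta_1;b,h,c),\qquad b\le[\xi],\qquad h\le k,
\]
where $\eta_1$ and the other auxiliary unknowns are new at each use. The
remaining conditions of $\Sigma$ are:
\begin{itemize}
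\item[(a)] $P(i,j,a_1,\dots,a_s)=0$, and $c_l\doteq a_l^k$ for $l=1,\dots,s$;
\item[(b)] $m\doteq2^i$ and $M\doteq2^j$;
\item[(c)] $g_0=2$, $g_l\doteq g_{l-1}^h$ for $l=1,\dots,r$, $y\le g_r$ and
$h^r\le2^rm$;
\item[(d)] $b_l\doteq b_{l-1}^k$ for $l=1,\dots,r$;
\item[(e)] $\Pow(\xi,\eta';1,k',1)$ and $M\le k'k^r$.
\end{itemize}

\medskip
\noindent\emph{Claim 1. For large $n$, every rational solution of size at most
$n$ has $\log y\le C\varphi(n+1)$.}
\medskip

Put $T=20\,(n\log2n)^{1/2}$. By (A1) and \eqref{e:window}, both $(\log 2n)^2$
and $T^{1/\beta}$ are less than $\varphi(n)$ for large $n$. So we may assume
that $\log y$ exceeds them both. Then $\log X\ge T$, by
Proposition~\ref{p:amp}(2). Every Pell element in the solution is at most
$2^{n+1}$, so the left-hand side of \eqref{e:safe} is always at most $T^2$.
Since $\xi,\xi_1\ge X$, it follows that \eqref{e:safe} holds for every copy of
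$\Pow$ whose first argument is $\xi$ or $\xi_1$.

By Lemma~\ref{l:pow}(2), $k$ is an integer, $\eta=\xi^k$, and
$k^r\ge\log X\ge T$. In particular, $2^k>n$ for large $n$. Next, consider any
condition of the form $c\doteq b^h$. Its exponent $h$ is a positive integer,
and
\[
b^h\le\xi^k=\eta\le X'\le\xi_1^{1/10}.
\]
So $c=b^h$, by the last assertion of Lemma~\ref{l:pow}(2).

It follows from (a) that each $a_l^k$ has denominator at most $n<2^k$, so
$a_l\in\N$. By (b), $i,j\in\N$. Hence $i\le\Phi(j)$. Now (c) gives
\[
\log y\le h^r\le2^{r+i}\le C\varphi(2^j).
\]
On the other hand, (d) gives $\xi\ge b_r=2^{k^r}$ and (e) gives
$\eta'=\xi^{k'}$. So
\[
2^j=M\le k'k^r\le\log\eta'\le n+1,
\]
and Claim 1 follows.

\medskip
\noindent\emph{Claim 2. For all large $j$ there is an integer solution of size
$O(2^j)$ with $\log y=2^{\Phi(j)}$.}
\medskip

Put $i=\Phi(j)$, $m=2^i$, $M=2^j$ and $y=2^m$. Then $m=M^{\alpha+o(1)}$. Solve
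$\Amp_\beta(y,X)$ as in Proposition~\ref{p:amp}(1). Part (2) of that
proposition, with $d=1$, shows that $m^\beta\le\log X=O(m^\beta)$. Solve
$\Step_r(X,X')$ as in Lemma~\ref{l:step}(1), so that $k^r\asymp m^\beta$. Let
$\xi_1$ be the least positive power of $\e$ with $[\xi_1]\ge(2(X')^3)^{10}$.
Then $\log\xi_1=O(k^{r+1})$.

If $b\le[\xi]$ and $h\le k$ are positive integers and $c=b^h$, then
$b,h,c\le X'$. So Lemma~\ref{l:pow}(1) provides an integer solution of
$c\doteq b^h$ of size $O(k^{r+2})$. By \eqref{e:window},
\[
k^{r+2}\asymp m^{\beta(1+2/r)}=o(M).
\]
We check that the bases and exponents in (a)--(d) are in this range when $j$
is large. Since $k$ grows exponentially with $j$ and $i=O(j)$, we have
$i,j\le k$. Theorem~\ref{t:AM} lets us choose the $a_l$ with
$\log a_l\le2^{(\log4ij)^C}\le m$, so $a_l\le X\le[\xi]$. In (c) take
$h=\lceil m^{1/r}\rceil$ and $g_l=2^{h^l}$. Then $m\le h^r\le2^rm$ and
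$h\le k$, so $y\le g_r$ and $g_l\le b_l\le[\xi]$. Thus (a)--(d) can be
satisfied by integers, with size $o(M)$.

For (e), take $k'=\lceil M/k^r\rceil$. As $[\xi]\ge2^m$, we have
$(2k')^{10}\le[\xi]$ for large $j$. Lemma~\ref{l:pow}(1) then gives a solution
of size $O(k'\log\xi)=O(M)$. This proves Claim~2.

\medskip
By (A2), a constant factor in front of $\varphi$ can be absorbed by rescaling
its argument. So Claim~2 and (A3) give $2^{\varphi(n)}\preceq Y_\Z(n)$, while
Claim~1 and (A1) give $n^C+n^2Y_\Q(n)\preceq2^{\varphi(n)}$.
Theorem~\ref{t:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:qi}]
For each $i$ we have a system $\Sigma_i$ for which both bounds in
Theorem~\ref{t:transfer} are equivalent to $f_i$. (For $f_i(n)=2^n$, use the
empty system in the single unknown $y$.) Arrange that these systems share $y$
and no other unknown, and let $G_i$ be the sum of the squares of the
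polynomials in $\Sigma_i$. Take new unknowns $q_1,\dots,q_m$ and rewrite the
equation
\[
\prod_{i=1}^m\bigl(G_i+(q_i-1)^2\bigr)=0
\]
as a system of degree at most $2$. Given $\delta\in\{1,2\}^m$, let
$\Sigma(\delta)$ be obtained by adjoining further unknowns $p_1,\dots,p_m$ and
the equations $\delta_ip_i^2=q_i$.

If $\delta_i=2$, then $q_i\ne1$ in every rational solution. So if all the
$\delta_i$ equal $2$, there are no rational solutions, and the conjugator
length function of $\G_0:=\G_{\Sigma(\delta)}$ is polynomially bounded.
Suppose instead that $\delta_i=1$ for exactly one $i$. Then every rational
solution of $\Sigma(\delta)$ satisfies $\Sigma_i$. Conversely, every integer
solution of $\Sigma_i$ of size at most $n$ extends to one of $\Sigma(\delta)$
of size $O(n)$, with $p_i=q_i=1$ and $p_l=q_l=0$ for $l\neq i$. So
$\G_i:=\G_{\Sigma(\delta)}$ has $\CL_{\G_i}\simeq f_i$.

We may choose the bilinear forms $F_j$ of Section~\ref{s:groups} so that the
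coordinate $p_i$ and the coefficient $\delta_i$ enter $Q(v,v')$ only through
the term $\delta_ip_ip_i'$. Multiplying each coordinate $p_i$ by
$\sqrt{\delta_i}$ is a $t$-equivariant automorphism of $A\otimes\R$ that
transforms the map $Q$ for $\delta$ into the map $Q$ for $(1,\dots,1)$. Apply
it to every summand $A(j)\otimes\R$ of $W\otimes\R$, $\Psi\otimes\R$ and
$E\otimes\R$. By \eqref{e:theta}, this identifies the real extensions of the
two maps $B$. Hence all the groups $\G_{\Sigma(\delta)}$ are cocompact lattices
in a single group $N_\R\rtimes\Z$, where $N_\R$ is a simply connected
nilpotent Lie group. They are therefore quasi-isometric.
\end{proof}

\end{document}
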